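\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title{Every $\mathbf{A}_\kappa$ at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that after adding strongly compact many Cohen reals, the higher derived limits of all the systems $\A_\kappa$ vanish, so that strong homology is additive on all locally compact metric spaces. Large cardinals are necessary for this. We also show in ZFC that vanishing for $\A_\kappa$ implies additivity for $\Om_\kappa$ systems of groups of size at most continuum, and of arbitrary groups when $\kappa=\omega$. It follows that $\aleph_{\omega+1}$ is the least value of the continuum compatible with the vanishing of all higher derived limits of $\A$.
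\end{abstract}

\maketitle

\section{Introduction}

Marde\v{s}i\'c and Prasolov \cite{MP} connected the additivity of strong homology with the derived limits of an inverse system $\A$ indexed by $\omega^\omega$. Bannister \cite[Theorem 1.1]{Ban} proved that the analogous system $\A_\kappa$, indexed by $\omega^\kappa$, decides the matter for locally compact metric spaces of weight at most $\kappa$: strong homology is additive and has compact supports on this class exactly when $\Lim^n\A_\kappa=0$ for all $n\geq1$. The algebraic content of that result is \cite[Theorem 3.1]{Ban}, which says that if $\Lim^s\A_\kappa=0$ for $1\leq s\leq n+1$, then $\Lim^n$ is additive for $\Om_\kappa$ systems of \emph{finitely generated} groups.

Two problems are left open there: whether finite generation is needed, and whether the hypothesis can hold for every $\kappa$ at once. The closest earlier results are the following.
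\begin{itemize}
\item Bergfalk and Lambie-Hanson \cite{BL} obtained a model where $\Lim^n\A=0$ for all $n\geq1$ from a weakly compact cardinal. Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson \cite{BHL} obtained one by adding Cohen reals, with no large cardinals and with $2^{\aleph_0}=\aleph_{\omega+1}$.
\item Bannister \cite{BanC} showed that, for any one $\kappa$, adding enough Cohen reals makes derived limits additive for $\Om_\kappa$ systems. The continuum is then larger than $\kappa$.
\item Bergfalk \cite{Ber} showed that $\Lim^1\A=0$ implies $\Lim^1\A_\kappa=0$ for all $\kappa$. Bergfalk and Casarosa \cite{BC} showed that this can fail in every higher degree.
\item Casarosa and Lambie-Hanson \cite[Theorem A]{CL} showed that $\mathfrak d=\aleph_n$ implies $\Lim^n\A[\bigoplus_{\omega_n}\Z]\neq0$. With coefficients in $\Z$ and $n\geq2$, their argument and the later one of Casarosa \cite{Cas} require guessing principles.
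\end{itemize}

Our first theorem draws a stronger conclusion from the hypothesis of \cite[Theorem 3.1]{Ban}.

\begin{thm}\label{coeff}
Suppose that $n\geq 1$ and $\Lim^s\A_\kappa=0$ for $1\leq s\leq n+1$. Let $\mathcal G$ be an $\Om_\kappa$ system whose groups $G_{\alpha,k}$ have size at most $2^{\aleph_0}$. Then the canonical map
\[\bigoplus_{\alpha<\kappa}\Lim^s\G_\alpha\to\Lim^s\G\]
is an isomorphism for all $s\leq n$. If $\cf(\omega^\kappa,\leq)\leq2^{\aleph_0}$, and in particular if $\kappa=\omega$, the groups may be arbitrary.
\end{thm}

\begin{cor}\label{circle}
The following are equivalent:
\begin{enumerate}
\item $\Lim^n\A=0$ for all $n\geq1$.
\item Strong homology is additive and has compact supports on locally compact separable metric spaces.
\item $\Lim^n\A[H]=0$ for all $n\geq1$ and all abelian groups $H$.
\item Derived limits are additive for all $\Om_\omega$ systems.
\end{enumerate}
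Moreover, if $\mathfrak d=\aleph_n$ then $\Lim^s\A\neq0$ for some $1\leq s\leq n$. The least value of $2^{\aleph_0}$ compatible with \textup{(1)} is $\aleph_{\omega+1}$.
\end{cor}

This answers \cite[Questions 4.4 and 4.5]{Ban}. It also shows that $2^{\aleph_0}\leq\aleph_2$ implies $\Lim^1\A\neq0$ or $\Lim^2\A\neq0$, which answers \cite[Question 7.3]{BHL}. Our main theorem removes the bound on the weight and answers \cite[Questions 4.1--4.3]{Ban}.

\begin{thm}\label{main}
Let $\lambda$ be strongly compact and let $\chi\geq\lambda$ be a cardinal. After adding $\chi$ Cohen reals, derived limits are additive for all $\Om_\kappa$ systems, for every cardinal $\kappa$. In particular, $\Lim^n\A_\kappa=0$ for all $\kappa$ and all $n\geq1$, and strong homology is additive and has compact supports on the class of all locally compact metric spaces.

If $\chi$ is only assumed to be measurable, additivity holds in the extension for all $\Om_\kappa$ systems with $\kappa\leq2^\chi$, and so for $\kappa=2^{\aleph_0}$.
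\end{thm}

The proof does not use the higher-dimensional $\Delta$-systems of \cite{BHL} and \cite{BanC}. An elementary embedding trivializes part of a cocycle in a further Cohen extension, and a descent argument returns a trivialization of the whole cocycle to the original model. Unlike the case of a single $\kappa$, some large cardinal hypothesis is unavoidable.

\begin{thm}\label{lower}
Suppose that $\kappa$ is a strong limit cardinal of cofinality $\omega$, that $2^\kappa=\kappa^+$, and that $\square_\kappa$ holds. Then $\Lim^s\A_\kappa\neq0$ for some $s\in\{1,2,3\}$.
\end{thm}

If $\kappa$ is a singular strong limit, then $2^\kappa>\kappa^+$ has the consistency strength of a measurable $\mu$ with $o(\mu)=\mu^{++}$ by Gitik \cite{Git}, and the failure of $\square_\kappa$ implies $\mathrm{AD}^{L(\mathbb R)}$ by Steel \cite{Ste}. Hence the additivity of strong homology on all locally compact metric spaces has consistency strength at least $o(\mu)=\mu^{++}$ and at most a strongly compact cardinal. We do not determine the exact strength, and we do not know whether the size restriction in Theorem \ref{coeff} can be dropped for every $\kappa$.

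\section{Preliminaries}

All groups are abelian, $\kappa$ is an infinite cardinal, and $\omega^\kappa$ is ordered pointwise. The following notion is from \cite{BBM} and \cite{BanC}.

\begin{defn}
An \emph{$\Om_\kappa$ system} $\mathcal G$ is a family of towers $\G_\alpha=(G_{\alpha,0}\leftarrow G_{\alpha,1}\leftarrow\cdots)$ for $\alpha<\kappa$. It determines an inverse system $\G$ over $\omega^\kappa$ with terms $G_f=\bigoplus_{\alpha<\kappa}G_{\alpha,f(\alpha)}$. The inclusions of the summands induce a canonical map $\bigoplus_\alpha\Lim^n\G_\alpha\to\Lim^n\G$. We call $\mathcal G$ \emph{additive in degree $n$} if this map is an isomorphism.
\end{defn}

Every $\Om_\kappa$ system is additive in degree $0$. Indeed, if an element of $\prod_\alpha\Lim\G_\alpha$ has infinitely many nonzero coordinates, then so does its projection to $\prod_\alpha G_{\alpha,f(\alpha)}$ for some $f$.

\begin{defn}
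For $f\in\omega^\kappa$ let $I(f)=\{(\alpha,k)\in\kappa\times\omega\mid k\leq f(\alpha)\}$. The sets $\{\alpha\}\times\omega$ are called \emph{columns}. Given groups $\vec H=\langle H_x\mid x\in\kappa\times\omega\rangle$, let $\A_\kappa[\vec H]$ be the system with terms $\bigoplus_{x\in I(f)}H_x$ and the projections as bonding maps. We write $\A_\kappa[H]$ when every $H_x$ is $H$, and we set $\A_\kappa=\A_\kappa[\Z]$ and $\A=\A_\omega$.
\end{defn}

We regard elements of these terms as finitely supported functions. For $B\subseteq\kappa\times\omega$, the family $\vec H\res B$ is obtained by replacing $H_x$ with $0$ for $x\notin B$.

Call an inverse system \emph{$n$-acyclic} if its $\Lim^s$ vanishes for $1\leq s\leq n$, and \emph{acyclic} if this holds for all $n$. Towers of surjections are acyclic. Thus for $s\geq 1$, additivity in degree $s$ for $\A_\kappa[\vec H]$ means that its $\Lim^s$ vanishes.

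For the following standard facts see \cite{Mar}. The derived limits of a system $\mathbf X$ are the cohomology groups of the complex
\[C^n(\mathbf X)=\prod_{p_0\leq\dots\leq p_n}X_{p_0},\]
whose differential $d$ is the alternating sum of faces. In particular they commute with products. We call elements of $\Lim\mathbf X$ \emph{threads}. Over a directed set, derived limits may be computed on any cofinal subset, and a system which is constant above some index is acyclic.

\begin{lem}\label{fubini}
Let $\B$ be an inverse system over a product $\Lambda\times\Gamma$ of directed sets. Suppose that $q\mapsto B_{p,q}$ is $n$-acyclic for every $p\in\Lambda$. Then $\Lim^s\B\cong\Lim^s_p(\Lim_qB_{p,q})$ for $s\leq n$.
\end{lem}
\begin{proof}
The functor $\Lim_q$ and the restrictions to the sets $\{p\}\times\Gamma$ have exact left adjoints, so they preserve injectives. This gives the Grothendieck spectral sequence $E_2^{s,t}=\Lim^s_p\Lim^t_qB_{p,q}\Rightarrow\Lim^{s+t}\B$, whose rows $1\leq t\leq n$ are zero.
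\end{proof}

The next lemma is \cite[Lemma 3.3]{Ban} with divisible groups in place of finitely generated ones; injective systems are used for the same purpose in \cite{BanC}.

\begin{lem}\label{reduce}
Let $\mu$ be an infinite cardinal, and suppose that $\A_\kappa[E]$ is $n$-acyclic for every divisible $E$ of size at most $\mu$. Then every $\Om_\kappa$ system of groups of size at most $\mu$ is additive in all degrees $s\leq n$.
\end{lem}
\begin{proof}
We use induction on $s$, for all such systems simultaneously; the case $s=0$ was noted above. Let $1\leq s\leq n$ and let $\mathcal G$ be given. Each $G_{\alpha,k}$ embeds in $E=\bigoplus_\mu(\Q\oplus\Q/\Z)$. Together with the bonding maps, these embeddings give compatible embeddings $G_{\alpha,k}\to E^{k+1}$. We obtain a short exact sequence $0\to\mathcal G\to\mathcal G'\to\mathcal G''\to0$ of $\Om_\kappa$ systems of groups of size at most $\mu$, with $\G'=\A_\kappa[E]$.

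Since $\Lim^s\G'=0$, the group $\Lim^s\G$ is the cokernel of $\Lim^{s-1}\G'\to\Lim^{s-1}\G''$. The same holds for each tower $\G_\alpha$. The canonical maps commute with connecting maps, and they are isomorphisms for $\mathcal G'$ and $\mathcal G''$ in degree $s-1$. So $\mathcal G$ is additive in degree $s$.
\end{proof}

\section{The proof of Theorem \ref{coeff}}

By Lemma \ref{reduce}, we need to pass from $\Z$ to divisible groups. We go by way of the full product $\Z^\omega$.

\begin{lem}\label{power}
If $\A_\kappa[H]$ is $n$-acyclic, then so is $\A_\kappa[H^\omega]$.
\end{lem}
\begin{proof}
We first regroup as in \cite[Proposition 3.5]{Ban}. Suppose that $H_x=H^{m_x}$ with $1\leq m_x<\omega$ for each $x$. Then $\A_\kappa[\vec H]$ is isomorphic to the restriction of $\A_\kappa[H]$ to the cofinal set of functions
\[\alpha\mapsto m_{\alpha,0}+\dots+m_{\alpha,f(\alpha)}-1\qquad(f\in\omega^\kappa).\]
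Hence every such $\A_\kappa[\vec H]$ is $n$-acyclic.

Now consider the system over $\omega^\kappa\times\omega^\kappa$ given by
\[B_{f,g}=\bigoplus_{\alpha<\kappa}\ \bigoplus_{k\leq f(\alpha)}\ \bigoplus_{l\leq g(\alpha)}H\]
and the projections. For fixed $f$, the system $g\mapsto B_{f,g}$ is of the above form with $m_{\alpha,l}=f(\alpha)+1$. It is therefore $n$-acyclic, and its limit is
\[\bigoplus_{\alpha<\kappa}\ \bigoplus_{k\leq f(\alpha)}H^\omega=\A_\kappa[H^\omega]_f.\]
By Lemma \ref{fubini}, $\Lim^s\A_\kappa[H^\omega]\cong\Lim^s\B$ for $s\leq n$. On the other hand, the diagonal is cofinal in $\omega^\kappa\times\omega^\kappa$, and $f\mapsto B_{f,f}$ is of the above form with $m_{\alpha,k}=2k+1$. So $\B$ is $n$-acyclic.
\end{proof}

\begin{lem}\label{presentation}
There is an exact sequence $0\to\Z^\omega\to\Z^\omega\to E\to0$ such that every divisible group of size at most $2^{\aleph_0}$ is a direct summand of $E$.
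\end{lem}
\begin{proof}
Let $p$ be prime. Evaluation at $p$ maps $\Z[[t]]\cong\Z^\omega$ onto the $p$-adic integers $\Z_p$, with kernel $(t-p)\Z[[t]]$. The preimage of $\Z$ is $\Z\oplus(t-p)\Z[[t]]\cong\Z^\omega$. So $\Z_p/\Z$ has a presentation of the required form, and hence so does
\[E=(\Z_2/\Z\oplus\Z_3/\Z)^\omega.\]
The group $\Z_p/\Z$ contains the Pr\"ufer $q$-group for every prime $q\neq p$. Hence $E$ contains $(\Q/\Z)^\omega$. That group contains $(\Z/q)^\omega$ for every prime $q$, and it contains a copy of $\Z_2$, so its $q$-ranks and its torsion-free rank all equal $2^{\aleph_0}$. It is also divisible. By the structure theorem, every divisible group of size at most $2^{\aleph_0}$ embeds in it, and a divisible subgroup of $E$ is a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
By Lemma \ref{power}, $\A_\kappa[\Z^\omega]$ is $(n+1)$-acyclic. With $E$ as in Lemma \ref{presentation}, the exact sequences
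\[\Lim^s\A_\kappa[\Z^\omega]\to\Lim^s\A_\kappa[E]\to\Lim^{s+1}\A_\kappa[\Z^\omega]\]
show that $\A_\kappa[E]$ is $n$-acyclic. The same follows for every summand of $E$, and Lemma \ref{reduce} gives the first assertion.

Suppose that $\omega^\kappa$ has a cofinal subset $D$ of size at most $2^{\aleph_0}$, and let $H$ be any group. A cocycle of $\A_\kappa[H]$ over $D$ has all its coefficients in a subgroup $H_0$ of size at most $2^{\aleph_0}$. If its degree is between $1$ and $n$, it is a coboundary already in $\A_\kappa[H_0]$. Thus $\A_\kappa[H]$ is $n$-acyclic for all $H$, and Lemma \ref{reduce} applies to every $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circle}]
The equivalence of (1) and (2) is \cite[Theorem 1.1]{Ban}. Theorem \ref{coeff} shows that (1) implies (4). Clearly (4) implies (3) and (3) implies (1).

Suppose that $\mathfrak d=\aleph_n$ and that $\A$ is $n$-acyclic. By Goblot's theorem \cite{Gob}, a system of surjections over a directed set of cofinality $\aleph_n$ has vanishing $\Lim^{n+1}$, so $\A$ is $(n+1)$-acyclic. Theorem \ref{coeff} now gives $\Lim^n\A[\bigoplus_{\omega_n}\Z]=0$, contrary to \cite[Theorem A(1)]{CL}. Since $\mathfrak d$ has uncountable cofinality, (1) implies $2^{\aleph_0}\geq\mathfrak d\geq\aleph_{\omega+1}$. This value is attained in \cite{BHL}.
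\end{proof}

\section{The proof of Theorem \ref{main}}

Let $\Co(X)$ be the poset of finite partial functions from $X$ to $\omega$. We identify its generic filters with functions $X\to\omega$. We will prove the following.

\begin{thm}\label{embed}
Let $\chi$ be an uncountable cardinal. Suppose that there are an ultrapower embedding $j\colon V\to M$ into a transitive class and a function $e\colon j(\kappa)\to j(\chi)$ in $M$ such that $\alpha\mapsto e(j(\alpha))$ is an injection of $\kappa$ into $j(\chi)\setminus j[\chi]$. Then $\Co(\chi)$ forces that every $\Om_\kappa$ system is additive in all degrees.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{embed}]
Let $\lambda\leq\chi$ be strongly compact, let $\kappa$ be given, and put $\theta=\max(\kappa,\chi)$. A fine $\lambda$-complete ultrafilter on $[\theta]^{<\lambda}$ gives $j\colon V\to M$ and $s\in M$ with $j[\theta]\subseteq s$ and $|s|^M<j(\lambda)\leq j(\chi)$. In $M$, choose $e$ mapping $s\cap j(\kappa)$ injectively into $j(\chi)\setminus s$. Then Theorem \ref{embed} applies. The assertion about strong homology follows from \cite[Theorem 1.1]{Ban}.

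Suppose instead that $\chi$ is measurable and $\kappa\leq2^\chi$. Let $j$ come from a normal measure on $\chi$. Fix an injection $b\colon\kappa\to\mathcal P(\chi)$ and an injection $i\colon\mathcal P(\chi)\to j(\chi)\setminus\chi$ with $i\in M$. Put $e(\beta)=i(j(b)(\beta)\cap\chi)$. Then $e(j(\alpha))=i(b(\alpha))$, so Theorem \ref{embed} applies again. In this extension $2^{\aleph_0}=\chi$.
\end{proof}

Fix $\kappa,\chi,j,e$ as in Theorem \ref{embed}. Let $g$ be $\Co(\chi)$-generic over $V$, and put
\[D=(\omega^\kappa)^{V[g]}.\]
By a \emph{Cohen extension of $V[g]$} we mean a model $V[g][h]$, where $h$ is $\Co(Y)$-generic over $V[g]$ for some $Y\in V$ disjoint from $\chi$. We allow $Y=\emptyset$. In such a model, $\A^D[\vec E]$ denotes the restriction of $\A_\kappa[\vec E]$ to $D$. By Lemma \ref{reduce}, Theorem \ref{embed} follows from the case $Y=\emptyset$ of the next statement. The other cases are needed for the induction.

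\begin{prop}\label{induction}
In every Cohen extension of $V[g]$, the system $\A^D[\vec E]$ is acyclic for every family $\vec E$ of divisible groups.
\end{prop}

We begin by computing a limit in degree $0$.

\begin{lem}\label{zero}
In any Cohen extension $V[g][h]$, for all $c\in\omega^\kappa$ and all $\vec E$, the natural map $\bigoplus_{x\in I(c)}E_x\to\Lim\A^D[\vec E\res I(c)]$ is an isomorphism.
\end{lem}
\begin{proof}
A thread is an element of $\prod_{x\in I(c)}E_x$ whose support has finite intersection with $I(f)$ for each $f\in D$. Suppose that the support is infinite. Then it contains a countably infinite set $B$ meeting each column at most once. By the countable chain condition, there are countable sets $a\subseteq\kappa$ and $X_0\subseteq\chi\cup Y$ in $V$ with $B\subseteq a\times\omega$ and $B\in V[(g\cup h)\res X_0]$. Take an injection $i\colon a\to\chi\setminus X_0$ in $V$. Let $f\in D$ equal $g\circ i$ on $a$ and $0$ elsewhere. By genericity $B\cap I(f)$ is infinite, a contradiction.
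\end{proof}

If $Z\supseteq\kappa$ and $z\colon Z\to\omega$, we write $I(z)$ for $I(z\res\kappa)$. The embedding is used only in the following lemma.

\begin{lem}\label{generic}
Let $W$ be a Cohen extension of $V[g]$. In $W$, let $\vec E$ be a family of divisible groups and let $\Phi$ be an $n$-cocycle of $\A^D[\vec E]$, where $n\geq1$. There is a set $Z\supseteq\kappa$ in $V$ such that, whenever $z$ is $\Co(Z)$-generic over $W$, the projection of $\Phi$ to $\A^D[\vec E\res I(z)]$ is a coboundary in $W[z]$.
\end{lem}
\begin{proof}
Write $W=V[g][h]$ and $X=\chi\cup Y$, and let $Z=j(X)\setminus j[X]$. We identify $\kappa$ with a subset of $Z$ by means of $\alpha\mapsto e(j(\alpha))$.

Given $z$, define $g^*\colon j(X)\to\omega$ by $g^*\res Z=z$ and $g^*(j(\xi))=(g\cup h)(\xi)$. This function is generic for $\Co(j(X))=j(\Co(X))$ over $V$, and hence over $M$. So in $W[z]$ the embedding lifts to $j\colon W\to M[g^*]$, and
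\[j(D)=(\omega^{j(\kappa)})^{M[g^*\res j(\chi)]}.\]
In particular $c=g^*\circ e$ belongs to $j(D)$. For $x\in\kappa\times\omega$ we have $x\in I(z)$ if and only if $j(x)\in I(c)$.

In $M[g^*]$, project the cocycle $j(\Phi)$ to $\A^{j(D)}[j(\vec E)\res I(c)]$. This system is constant above $c$, so the projection equals $d\Psi^*$ for some cochain $\Psi^*\in M[g^*]$.

For each $x$, the map $j\res E_x$ is an injective homomorphism $E_x\to j(E_x)$. Since $E_x$ is divisible, we may choose left inverses $r_x\colon j(E_x)\to E_x$ in $W[z]$. For $f_0\leq\dots\leq f_{n-1}$ in $D$ and $x\in I(f_0)\cap I(z)$, put
\[\Psi(f_0,\dots,f_{n-1})(x)=r_x\bigl(\Psi^*(j(f_0),\dots,j(f_{n-1}))(j(x))\bigr).\]
Each value of $\Psi$ has finite support, because each value of $\Psi^*$ does. For $\vec f=(f_0\leq\dots\leq f_n)$ and $x\in I(f_0)\cap I(z)$,
\[d\Psi(\vec f)(x)=r_x\bigl(j(\Phi)(j(\vec f))(j(x))\bigr)=r_x\bigl(j(\Phi(\vec f)(x))\bigr)=\Phi(\vec f)(x).\qedhere\]
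\end{proof}

It remains to descend from $W[z]$ to $W$. In degree $1$, arguments of this kind go back to Kamo \cite{Kam}; see also the analysis of Cohen forcing in \cite{BanN}. In higher degrees we use all finite tuples of mutually generic functions, arranged as in the Amitsur complex of descent theory.

Work in $W$, and fix $\vec E$ and $Z\supseteq\kappa$. Put $I(\infty)=\kappa\times\omega$, and let $A_f=\bigoplus_{x\in I(f)}E_x$ for $f\in D\cup\{\infty\}$. Let $z_0,\dots,z_k$ denote the generic functions for $\Co(Z)^{k+1}$.

\begin{defn}
$N^k_f$ is the group of $\Co(Z)^{k+1}$-names for elements of $A_f$ supported in $I(z_0)\cap\dots\cap I(z_k)$, modulo forced equality. The groups $N^k_f$ for $f\in D$, with the projections, form an inverse system $\N^k$.
\end{defn}

Give $T=\omega^Z$ the product topology. Equivalently, an element of $N^k_f$ is a locally constant function $u$ from a dense open subset of $T^{k+1}$ to $A_f$ such that $u(t_0,\dots,t_k)$ is supported in $\bigcap_iI(t_i)$. Two such functions are identified if they agree on a dense open set. Define $\delta\colon A_f\to N^0_f$ by $\delta a(t)=a\res I(t)$, and $\delta\colon N^k_f\to N^{k+1}_f$ by
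\[\delta u(t_0,\dots,t_{k+1})=\sum_{i\leq k+1}(-1)^i\,u(t_0,\dots,\widehat{t_i},\dots,t_{k+1})\res\bigcap_{l\leq k+1}I(t_l).\]
These maps commute with the projections, and $\delta\delta=0$.

\begin{lem}\label{exact}
For $f\in D$, the sequence $0\to A_f\to N^0_f\to N^1_f\to\cdots$ is exact. For $f=\infty$, it is exact at $N^k_\infty$ for every $k\geq1$.
\end{lem}
\begin{proof}
The first map is injective, since for each $x$ the set of $t$ with $x\in I(t)$ is open and nonempty. Let $u\in N^k_f$ satisfy $\delta u=0$, where $k\geq1$ or $f\in D$.

We may take the domain $U$ of $u$ to be the union of a countable maximal antichain of basic open sets, on each of which $u$ is constant. These sets mention only countably many coordinates, and the values of $u$ involve only countably many columns. Discarding all other coordinates and columns, we may assume that $Z$ is countable, so that $T$ is Polish. Note that $\delta u$ vanishes at every point all of whose faces lie in $U$, since it is locally constant on the open set of such points and zero on a dense set.

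By the Kuratowski--Ulam theorem, there is $t\in T$ such that, for every $t'$ differing from $t$ in finitely many coordinates, the open set $\{s\in T^k\mid(t',s)\in U\}$ is dense. Let $S$ be the intersection of these countably many sets, a dense $G_\delta$ in $T^k$. (If $k=0$, then $T^k$ is a point.) For $x=(\alpha,m)$, let $t^x$ be the result of replacing $t(\alpha)$ with $\max(t(\alpha),m)$. Thus $x\in I(t^x)$. For $s\in S$ and $x\in I(f)$, define
\[v(s)(x)=u(t^x,s)(x).\]
This is zero unless $x$ belongs to $J(s)=I(f)\cap\bigcap_{i<k}I(s_i)$.

We check that $v$ is locally constant on $S$ and has finitely supported values. Given $s\in S$, choose a finite $F\subseteq Z$ such that $u$ is defined and constant on the set of points agreeing with $(t,s)$ on $F$. Let $s'\in S$ agree with $s$ on $F$. If the column of $x$ is not indexed by an element of $F$, then $t^x$ agrees with $t$ on $F$. In that case $v(s')(x)=u(t,s)(x)$, which does not depend on $s'$ and is nonzero for only finitely many $x$. The remaining points to consider form the set $J(s')\cap(F\times\omega)=J(s)\cap(F\times\omega)$. This set is finite, because $k\geq1$ or $f\in D$. For each of its elements $x$, the function $u(t^x,\cdot)$ is constant near $s$. So $v$ is constant and finitely supported near $s$.

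Consequently $v$ defines an element of $N^{k-1}_f$, or of $A_f$ if $k=0$. Let $s\in U$ have all its faces in $S$; the set of such $s$ is comeager in $T^{k+1}$. For $x\in I(f)\cap\bigcap_{i\leq k}I(s_i)$, all faces of $(t^x,s)$ lie in $U$, and so
\[0=\delta u(t^x,s)(x)=u(s)(x)-\delta v(s)(x).\]
Hence $\delta v=u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{induction}]
We show by induction on $n\geq1$ that $\A^D[\vec E]$ is $n$-acyclic, simultaneously for all Cohen extensions and all families of divisible groups in them. Let $W$, $\vec E$, and an $n$-cocycle $\Phi$ be given. Take $Z$ from Lemma \ref{generic}, and form the systems $\N^k$ in $W$.

An element of $C^q(\N^k)$ is the same thing as a $\Co(Z)^{k+1}$-name for a $q$-cochain of
\[\A^D\bigl[\vec E\res(I(z_0)\cap\dots\cap I(z_k))\bigr].\]
It is a cocycle exactly when it is forced to be one. By the maximum principle, the same holds for coboundaries. Since $W[z_0,\dots,z_k]$ is a Cohen extension of $V[g]$, we obtain the following.
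\begin{enumerate}
\item Each $\N^k$ is $(n-1)$-acyclic, by the inductive hypothesis.
\item The complex $\Lim\N^\bullet$ is $N^\bullet_\infty$, by Lemma \ref{zero}. By Lemma \ref{exact}, it is exact in positive degrees.
\item The image of $[\Phi]$ in $\Lim^n\N^0$ is zero, by Lemma \ref{generic}.
\end{enumerate}
By Lemma \ref{exact}, $\N^\bullet$ is a resolution of $\A^D[\vec E]$. The double complex $C^q(\N^k)$ therefore gives a first quadrant spectral sequence
\[E_1^{k,q}=\Lim^q\N^k\ \Rightarrow\ \Lim^{k+q}\A^D[\vec E].\]
By (1), $E_1^{k,n-k}=0$ for $0<k<n$. By (2), $E_2^{n,0}=0$. So the edge map $\Lim^n\A^D[\vec E]\to\Lim^n\N^0$ is injective, and (3) gives $[\Phi]=0$.
\end{proof}

This completes the proofs of Theorems \ref{embed} and \ref{main}.

\section{The proof of Theorem \ref{lower}}

Assume the hypotheses of Theorem \ref{lower}. We first reduce to a problem about $\Lim^1$ of an auxiliary system. We then build a nontrivial cocycle by a recursion using square and diamond, of the kind used for other systems in \cite{Ber} and \cite[Section 5]{CL}.

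Fix a $\square_\kappa$-sequence. Thus for each limit $\delta<\kappa^+$ we have a club $C_\delta\subseteq\delta$ of order type at most $\kappa$, and $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma$ is in the set $\acc(C_\delta)$ of limit points of $C_\delta$ below $\delta$. Choose a stationary set $S\subseteq\kappa^+$ of ordinals of cofinality $\omega_1$ on which $\otp(C_\delta)$ has a constant value $\tau$. Since $\cf(\kappa)=\omega$, we have $\tau<\kappa$. Remove the first $\tau+1$ elements from every $C_\delta$ of order type greater than $\tau$. This preserves coherence and arranges that $\acc(C_\delta)\cap S=\emptyset$ for all $\delta$.

Choose cardinals $|\tau|\leq\theta_0<\theta_1<\cdots$ cofinal in $\kappa$. Partition $\kappa$ into sets $K_i$ with $|K_i|=(2^{\theta_i})^+$, and call $K_i\times\omega$ the $i$th \emph{block}. For $f\in\omega^\kappa$, let $H^f_{i,k}$ be the free abelian group on $I(f)\cap(K_i\times\{k\})$. Define systems over $\omega^\kappa$ by
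\[F_f=\prod_i\prod_kH^f_{i,k},\qquad P_f=\prod_i\bigoplus_kH^f_{i,k},\qquad Q_f=\bigoplus_i\prod_kH^f_{i,k},\]
and put $\R=\mathbf F/(\mathbf P+\mathbf Q)$. Elements of $F_f$ are countably supported functions on $I(f)$. Such a function is zero in $R_f$ exactly when its support is finite in all but finitely many blocks.

\begin{lem}\label{shift}
If $\A_\kappa$ is $3$-acyclic, then $\Lim^1\R=0$.
\end{lem}
\begin{proof}
Since $\mathbf P\cap\mathbf Q=\A_\kappa$, we have exact sequences
\begin{gather*}
\Lim^1\mathbf F\to\Lim^1\R\to\Lim^2(\mathbf P+\mathbf Q),\\
\Lim^2(\mathbf P\oplus\mathbf Q)\to\Lim^2(\mathbf P+\mathbf Q)\to\Lim^3\A_\kappa.
\end{gather*}
The system $\mathbf F$ is a product of systems which are constant above some index, so $\Lim^1\mathbf F=0$. The system $\mathbf P$ is a product of direct summands of $\A_\kappa$, so $\Lim^2\mathbf P=0$. It remains to treat $\mathbf Q$.

The pullback of $\A$ to $\omega^\kappa$ is a summand of $\A_\kappa$, so $\A$ is $3$-acyclic by Lemma \ref{fubini}. By Theorem \ref{coeff}, every system $\A[\vec H]$ is $2$-acyclic. For $f\in\omega^\kappa$ and $h\in\omega^\omega$, let
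\[B_{f,h}=\bigoplus_i\bigoplus_{k\leq h(i)}H^f_{i,k}.\]
For fixed $f$, this is a $2$-acyclic system in $h$ with limit $Q_f$. For fixed $h$, it is constant above the function taking the value $h(i)$ on $K_i$, and its limit is $\A[\vec H]_h$, where $H_{i,k}=\bigoplus_{K_i}\Z$. Two applications of Lemma \ref{fubini} give $\Lim^2\mathbf Q\cong\Lim^2\B\cong\Lim^2\A[\vec H]=0$.
\end{proof}

So it suffices to prove that $\Lim^1\R\neq0$. Choose sets $a_{\nu,i}\subseteq\nu$, for $\nu<\kappa^+$ and $i<\omega$, such that:
\begin{itemize}
\item $|a_{\nu,i}|\leq\theta_i$, and the $a_{\nu,i}$ increase with $i$ and have union $\nu$;
\item if $\eta\in a_{\nu,i}$, then $a_{\eta,i}\subseteq a_{\nu,i}$;
\item if $\nu$ is a limit and $\otp(C_\nu)\leq\tau$, then $C_\nu\subseteq a_{\nu,0}$.
\end{itemize}
To do this recursively, take sets $b_i$ satisfying the first and third conditions, and put $a_{\nu,i}=b_i\cup\bigcup_{\eta\in b_i}a_{\eta,i}$.

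For each $\delta\in S$, fix an increasing sequence $\langle\delta_\beta\mid\beta<\omega_1\rangle$ in $\acc(C_\delta)$ which is cofinal in $\delta$. For $\beta<\gamma$ we have $\delta_\beta\in C_{\delta_\gamma}\subseteq a_{\delta_\gamma,0}$, and therefore
\begin{equation}\label{nested}
a_{\delta_\beta,i}\cup\{\delta_\beta\}\subseteq a_{\delta_\gamma,i}\quad\text{for all }i<\omega.
\end{equation}

Enumerate $\omega^\kappa$ as $\langle g_\nu\mid\nu<\kappa^+\rangle$. We recursively choose sets $B_\nu\subseteq\kappa\times\omega$ and functions $f_\nu\in\omega^\kappa$. At stage $\nu$, for each $i$ pick distinct ordinals $\alpha_{\nu,i,k}\in K_i$, $k<\omega$, so that for every $\eta\in a_{\nu,i}$ the function $f_\eta$ is constant on them and none of them is of the form $\alpha_{\eta,i,l}$. This is possible because there are at most $2^{\theta_i}<|K_i|$ sequences $\langle f_\eta(\alpha)\mid\eta\in a_{\nu,i}\rangle$. Put $B_\nu=\{(\alpha_{\nu,i,k},k)\mid i,k<\omega\}$. Then
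\begin{equation}\label{small}
B_\nu\cap I(f_\eta)\text{ is finite in the $i$th block whenever }\eta\in a_{\nu,i}.
\end{equation}
Choose $f_\nu\geq g_\nu$ with $B_\nu\subseteq I(f_\nu)$. If $\nu=\delta\in S$, then by \eqref{nested} the sets $B_{\delta_\beta}$ use pairwise disjoint sets of columns. In this case we also require that $B_{\delta_\beta}\subseteq I(f_\delta)$ for all $\beta<\omega_1$.

Let $J_\nu$ be the set of functions lying below the join of a nonempty finite subset of $\{f_\eta\mid\eta<\nu\}$. These sets form a continuous increasing chain with union $\omega^\kappa$. A thread of $\R\res J_\nu$ is determined by its values at the $f_\eta$ for $\eta<\nu$, since each $I(f)$ with $f\in J_\nu$ is a finite union of sets $I(f\wedge f_\eta)$.

Let $F_\infty$ be the group of functions $\kappa\times\omega\to\Z$ with finite support in each $K_i\times\{k\}$. Each $y\in F_\infty$ induces by restriction a thread of every $\R\res J_\nu$. We call such threads \emph{global}.

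\begin{lem}\label{twist}
For each $\delta\in S$ there is a thread $\sigma_\delta$ of $\R\res J_\delta$ which is global on $J_\mu$ for every $\mu<\delta$, but which does not extend to a thread of $\R\res J_{\delta+1}$.
\end{lem}
\begin{proof}
Fix finite-to-one maps $m_\gamma\colon\gamma\to\omega$ for $\gamma<\omega_1$, any two of which differ at only finitely many points of their common domain; see \cite{Tod}. Let $y_\gamma$ be the characteristic function of
\[\bigcup_{\beta<\gamma}\ \bigcup_{i\geq m_\gamma(\beta)}B_{\delta_\beta}\cap(K_i\times\omega).\]
Only finitely many $\beta$ contribute to each block, so $y_\gamma\in F_\infty$.

Let $\gamma<\gamma'$ and $\eta<\delta_\gamma$. For all large $i$, we have $\eta\in a_{\delta_\gamma,i}$, and the same ordinals $\beta<\gamma$ contribute to $y_\gamma$ and to $y_{\gamma'}$ in the $i$th block. In such a block, $y_{\gamma'}-y_\gamma$ is supported on finitely many sets $B_{\delta_\beta}$ with $\beta\geq\gamma$. By \eqref{nested} and \eqref{small}, each of these has finite intersection with $I(f_\eta)$ there. So $y_\gamma$ and $y_{\gamma'}$ induce the same thread on $J_{\delta_\gamma}$. Let $\sigma_\delta$ be the union of these threads.

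Suppose that $\sigma_\delta$ extends to $J_{\delta+1}$, and let $y$ represent the value of the extension at $f_\delta$. Since $y$ has countable support, it vanishes on some $B_{\delta_\beta}$. Put $f=f_\delta\wedge f_{\delta_\beta}$. Then $f\in J_{\delta_{\beta+1}}$ and $B_{\delta_\beta}\subseteq I(f)$. The restrictions of $y$ and $y_{\beta+1}$ to $I(f)$ must be equal in $R_f$. But in all but finitely many blocks they differ at infinitely many points of $B_{\delta_\beta}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Shelah's theorem \cite{She}, $2^\kappa=\kappa^+$ implies $\diamondsuit(S)$ for every stationary $S\subseteq\kappa^+$ consisting of ordinals of cofinality different from $\cf(\kappa)$. Each $R_f$ has size at most $\kappa^+$. So we may fix $w_\delta\in\prod_{\eta<\delta}R_{f_\eta}$, for $\delta\in S$, such that every element of $\prod_{\eta<\kappa^+}R_{f_\eta}$ extends some $w_\delta$.

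We construct $\psi^\nu\in C^0(\R\res J_\nu)$, for $\nu<\kappa^+$, so that whenever $\mu<\nu$, the difference $\psi^\nu\res J_\mu-\psi^\mu$ is
\begin{enumerate}
\item a thread;
\item global, if $\mu\notin S$;
\item zero, if $\nu$ is a limit and $\mu\in\acc(C_\nu)$.
\end{enumerate}
Let $\psi^0$ be the empty cochain.

\emph{Successor stages.} If $\delta\notin S$, let $\psi^{\delta+1}$ extend $\psi^\delta$ by zero. Now let $\delta\in S$. There is at most one $\psi\in C^0(\R\res J_\delta)$ such that $d\psi=d\psi^\delta$ and $\psi(f_\eta)=w_\delta(\eta)$ for all $\eta<\delta$. If there is one, choose $\varepsilon\in\{0,1\}$ so that the thread $\psi-\psi^\delta-\varepsilon\sigma_\delta$ does not extend to $J_{\delta+1}$. This is possible because $\sigma_\delta$ does not extend. If there is none, let $\varepsilon=0$. Let $\psi^{\delta+1}$ extend $\psi^\delta+\varepsilon\sigma_\delta$ by zero. Conditions (1) and (2) are preserved by Lemma \ref{twist}.

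\emph{Limit stages.} If $\acc(C_\nu)$ is unbounded in $\nu$, then the $\psi^\gamma$ for $\gamma\in\acc(C_\nu)$ extend one another by (3). Let $\psi^\nu$ be their union.

Otherwise $\cf(\nu)=\omega$. Choose $\mu_0<\mu_1<\cdots$ outside $S$ and cofinal in $\nu$, with $\mu_0=\max\acc(C_\nu)$ if $\acc(C_\nu)$ is nonempty. By (2), $\psi^{\mu_{l+1}}\res J_{\mu_l}-\psi^{\mu_l}$ is induced by some $u_l\in F_\infty$. The cochains $\psi^{\mu_l}-(u_0+\dots+u_{l-1})$ on $J_{\mu_l}$ then extend one another, and we let $\psi^\nu$ be their union.

In both cases, the restriction of $\psi^\nu$ to $J_\mu$ differs by a global thread from that of some $\psi^\gamma$ with $\mu<\gamma<\nu$. This gives (1) and (2). Condition (3) follows from the construction and the coherence of the square sequence.

By (1), $\Phi=\bigcup_\nu d\psi^\nu$ is a $1$-cocycle of $\R$. Suppose that $\Phi=d\psi$, and take $\delta\in S$ with $\psi(f_\eta)=w_\delta(\eta)$ for all $\eta<\delta$. Then $\psi\res J_\delta$ is the cochain considered at stage $\delta+1$. But $\psi\res J_{\delta+1}-\psi^{\delta+1}$ is a thread extending $\psi\res J_\delta-\psi^\delta-\varepsilon\sigma_\delta$, contrary to the choice of $\varepsilon$. Thus $\Lim^1\R\neq0$, and Lemma \ref{shift} completes the proof.
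\end{proof}

\section{Questions}

Theorems \ref{main} and \ref{lower} leave a gap.

\begin{question}
What is the exact consistency strength of the assertion that $\Lim^n\A_\kappa=0$ for all $\kappa$ and all $n\geq1$?
\end{question}

Iterating Lemma \ref{power} does not produce groups larger than the continuum, so the following is open when $\cf(\omega^\kappa,\leq)>2^{\aleph_0}$.

\begin{question}
If $\A_\kappa$ is acyclic, must $\A_\kappa[H]$ be acyclic for every abelian group $H$?
\end{question}

Finally, Theorem \ref{coeff} retains the extra degree in the hypothesis of \cite[Theorem 3.1]{Ban}.

\begin{question}
If $\A$ is $n$-acyclic, must $\Lim^n\A[\Z/2]$ vanish?
\end{question}

\end{document}
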